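\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{ela}{}[section]
\newenvironment{ale}{\begin{ela}\em}{\end{ela}}
\newenvironment{proof}{\noindent{\em Proof.\/}}{\hfill$\square$\par\vspace{.2cm}}

\begin{document}

\title{Non-resurgent perturbation series\\ in four-dimensional scalar QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that massless scalar quantum electrodynamics has perturbation series which are not resurgent. They are the generic low Mellin moments of the photon propagator, with all Feynman graphs included, in any renormalization scheme. Either their Borel transform does not exist, or it has infinitely many renormalons at a bounded distance. For at most $182$ charged fields these accumulate at a point of the positive axis. The proof continues the Borel transform to the Riemann surface of the one-loop running couplings.
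\end{abstract}


\section{Introduction}

The algebra behind perturbative renormalization is by now well understood. A.~Connes and D.~Kreimer \cite{CK} related the renormalization group to the group of formal diffeomorphisms of the coupling constant. Ch.~Brouder and A.~Frabetti \cite{BF} described its action on the massless propagators of quantum electrodynamics (QED), expanded over planar binary trees; there the Ward identity ties the photon propagator to the renormalization of the charge. All these objects are formal series, and since F.~Dyson \cite{Dyson} they are expected to diverge. One would like to know which analytic objects they define.

The answer usually proposed is that they are {\em resurgent} in the sense of J.~\'Ecalle \cite{Ecalle,CNP,KS}. This means that the Borel transform converges near the origin, and that its continuation meets only finitely many singularities within any given distance. Convergence near the origin was proved by C.~de Calan and V.~Rivasseau \cite{dCR} for the massive $\phi^4$ theory, and by J.~Feldman, T.~Hurd, L.~Rosen and J.~Wright \cite{FHRW} for spinor QED. The continuation property is the working hypothesis of a large literature, cf.\ \cite{DU,ABS}. It has been studied for truncated Dyson--Schwinger equations with one coupling constant by M.~Bellon and P.~Clavier \cite{BC1,BC2}, M.~Borinsky and G.~Dunne \cite{BD}, and Borinsky and D.~Broadhurst \cite{BB}. The singularities peculiar to renormalizable theories, G.~'t~Hooft's renormalons \cite{tHooft,Beneke}, are expected to be equally spaced. M.~Beneke and V.~Smirnov \cite{BS} argue that this picture describes spinor QED in every bounded part of the Borel plane.

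Renormalons arise when a running coupling is integrated against a power of the momentum. For one coupling, the Borel transform of such an integral was analysed beyond one loop by G.~Grunberg \cite{Grunberg}, by Yu.~Dokshitzer and N.~Uraltsev \cite{DoUr}, and by S.~Peris and E.~de Rafael \cite{PdR}. The work closest to ours is that of A.~Maiezza and J.~C.~Vasquez \cite{MV}, who insert the one-loop flow of several couplings and estimate the first singularity. Such a flow can have many singularities. In scalar QED, S.~Coleman and E.~Weinberg \cite{CW} found that the ratio of the quartic coupling $\lambda$ to the squared charge $\alpha$ runs as the tangent of $\log\alpha$. Thus $\lambda$ has infinitely many poles before $\alpha$ reaches its own Landau pole.

In this paper we show that these poles survive the sum over all graphs, and that they are incompatible with resurgence. Let $\cA(q)/q^2$ be the photon propagator of massless scalar QED with $N$ charged fields, multiplied by $\alpha$. We consider its moments
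\[
 U_p=p\int_\mu^\infty\Big(\frac{\mu}{q}\Big)^p\cA(q)\,\frac{dq}{q},
\]
expanded in the number of loops at a fixed ratio $x=\lambda/\alpha$. Theorem~\ref{main} states that {\em for almost every $x$ and almost every small $p>0$, this series is not resurgent}. It holds for all $N$ apart from twenty values between $183$ and $2251$. It needs no hypothesis on the large orders: the only inputs are the renormalization group equation and some coefficients up to three loops. If the theory satisfies the expected factorial bounds, the singularities are explicit. For $N=1$ they are the points
\[
 3p\,\Big(1-\exp\frac{2\theta-(2j+1)\pi}{\sqrt{719}}\Big),\qquad j=0,1,2,\ldots,
\]
where $\theta$ depends on $x$. If it does not, the Borel transform does not even exist. We know of no earlier proof that an all-order series of a four-dimensional gauge theory fails to be resurgent.

The difficulty is that the higher loops are unknown, that they are not small where the couplings blow up, and that infinitely many singularities must be reached with a single value of $p$. Theorem~\ref{continuation} deals with this for any number of couplings. It continues the Borel transform along the one-loop flow, for a range of $p$ which depends on the path only through one scale invariant quantity.

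Two limits of the result should be stated. The exponent $p$ must be small, so we do not decide whether the photon propagator at a fixed momentum is resurgent. Moreover, we use the standard precise definitions of resurgence \cite{KS,CNP}. Broader notions exist, cf.\ \cite{Ecalle,BC2}, and we do not exhibit a natural boundary.
\bigskip

The second section collects the formal tools, and the third proves the continuation theorem. In the fourth we study the one-loop flow of scalar QED, and in the fifth we prove the main theorem. The sixth section gives three applications: to an atomic level shift, to the charged propagator at a fixed momentum, and to the Standard Model.
\bigskip

\noindent
{\bf Notations.}
On $\C^d$ we use the maximum norm. For a formal series $F$ in $g=(g_1,\ldots,g_d)$, we write $F_n$ for its homogeneous part of degree $n$, and $\Vert F_n\Vert=\max_{|g|\le1}|F_n(g)|$. The series is {\em Gevrey}, with constants $C$ and $A$, if $\Vert F_n\Vert\le CA^nn!$ for all $n$. The symbol $O(n)$ stands for terms of degree at least $n$. Paths are piecewise smooth.


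\section{Renormalization group and moments of formal series}

\begin{ale}{\bf The renormalization group equation.}
A massless theory with $d$ couplings has a beta function $\beta=\sum_{n\ge2}\beta_n$, which is a formal series with values in $\C^d$. A Green function of the theory has an anomalous dimension $\gamma=\sum_{n\ge1}\gamma_n$. We set
\[
 X=\sum_i\beta^i\,\frac{\partial}{\partial g_i},\qquad D=X+\gamma .
\]
These operators raise the degree by at least one, so any power series in $D$ acts on $\C[[g]]$.

Suppose that the Green function is dimensionless and depends on one scale $q$, and put $L=\log(q/\mu)$. The renormalization group equation says that it is equal to $e^{LD}F$, where $F\in\C[[g]]$ is its value at $q=\mu$. By a {\em change of scheme} we mean a formal change of the couplings which is tangent to the identity. It does not affect $\beta_2$.
\end{ale}

\begin{ale}{\bf Moments.}
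Each homogeneous part of $e^{LD}F$ is a polynomial in $L$. Hence for $p>0$ we can integrate degree by degree, and define the {\em moment}
\[
 M_pF=\int_0^\infty p\,e^{-pL}\,e^{LD}F\,dL=\sum_{m\ge0}p^{-m}D^mF=\frac{p}{p-D}\,F .
\]
The last two expressions make sense for every complex $p\ne0$.
\end{ale}

\begin{ale}{\bf Resurgent series.}
Fix $v\in\C^d\setminus\{0\}$. The loop expansion of $U\in\C[[g]]$ in the direction $v$ is $U(tv)=\sum U_n(v)t^n$, and its Borel transform is
\[
 \cB_vU(\zeta)=\sum_{n\ge0}U_n(v)\,\frac{\zeta^n}{n!}.
\]
Following S.~Kamimoto and D.~Sauzin \cite{KS}, a holomorphic germ at $0$ is {\em endlessly continuable} if for every $\ell>0$ there is a finite set $\Omega\subset\C$ such that the germ continues along every path of length less than $\ell$ which starts at $0$ and then avoids $\Omega$. The series $U(tv)$ is {\em resurgent} if $\cB_vU$ converges near $0$ and is endlessly continuable. (The Borel transform of \cite{KS} is the derivative of ours, which makes no difference.)

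There is a weaker condition, close to that of \cite{CNP} and also defined in \cite{KS}. In it the paths are smooth, and $\Omega$ may also depend on a bound for their total curvature. If it holds, we call the series {\em weakly resurgent}.
\end{ale}

The next lemma is a Gevrey version of an argument which goes back to P.~Lelong \cite{Lelong}.

\begin{ela}{\bf Lemma.}\label{remez}
(a) Let $P_n(x,u)$ be polynomials of degree at most $n$ in each variable. Suppose that $\sum P_n(x,u)t^n$ is Gevrey for all $(x,u)$ in a subset of $\R^2$ of positive measure. Then all coefficients of $P_n$ are bounded by $CA^nn!$, for some $C$ and $A$.

(b) Let $P,Q\in\C[[g_1,g_2]]$ with $P\ne0$. If $P$ and $PQ$ are Gevrey, so is $Q$.
\end{ela}

\begin{proof}
(a) The set where the series is Gevrey is the union, over the integers $A$, of the closed sets where $|P_n|\le A^{n+1}n!$ for all $n$. One of these contains a compact set $E\subset[-R,R]^2$ of positive measure. For some $\varepsilon>0$, the numbers $x$ whose slice in $E$ has measure at least $\varepsilon$ form a set of measure at least $\varepsilon$.

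By the Remez inequality \cite[Section 5.1]{BE}, the coefficients of a polynomial of degree at most $n$ are bounded by $K^{n+1}$ times its supremum on any subset of $[-R,R]$ of measure at least $\varepsilon$, where $K=K(R,\varepsilon)$. We apply this first in $u$ and then in $x$.

(b) For all real $x$ but finitely many, $P(t,xt)\ne0$. Gevrey series in one variable are stable under products, inversion of units and division by $t$, cf.\ \cite[Chapter 4]{Balser}. Hence $Q(t,xt)$ is Gevrey for these $x$, and (a) applies to $Q_n(1,x)$.
\end{proof}


\section{Borel transform on the Riemann surface of the one-loop flow}

In this section $\beta$, $\gamma$, $F$ and $v$ are arbitrary.

\begin{ale}{\bf The logarithmic expansion.}
The one-loop flow is the solution $y(\sigma)$ of
\[
 y'=\beta_2(y),\qquad y(0)=v .
\]
Its Taylor series is a sum over planar binary trees, with the polarization of $\beta_2$ at each vertex and $v$ at each leaf. Let $\cR$ be the universal covering of the Riemann surface on which $y$ continues holomorphically. It has a base point over $0$, and we write $\sigma$ also for its projection to $\C$. Let $I$ denote integration with respect to $\sigma$ from the base point.

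We sort the Green function into leading logarithms, next-to-leading logarithms, and so on:
\[
 (e^{(\sigma/t)D}F)(tv)=\sum_{k\ge0}t^kf_k(\sigma),\qquad
 f_k(\sigma)=\sum_{m\ge0}(D^mF)_{k+m}(v)\,\frac{\sigma^m}{m!}.
\]
By the method of characteristics, the left hand side is $W\,F(tY)$, where
\begin{equation}\label{char}
 \frac{dY}{d\sigma}=t^{-2}\beta(tY),\qquad \frac{dW}{d\sigma}=t^{-1}\gamma(tY)\,W,
 \qquad Y(0)=v,\quad W(0)=1 .
\end{equation}
\end{ale}

\begin{ela}{\bf Lemma.}\label{formula}
Each $f_k$ is holomorphic on $\cR$, and depends only on the $\beta_n$, $\gamma_n$, $F_n$ with $n\le k+2$. As formal series in $\sigma$,
\begin{equation}\label{borel}
 \cB_v(M_pF)(p\sigma)=\sum_{k\ge0}p^k\,I^kf_k(\sigma).
\end{equation}
\end{ela}

\begin{proof}
Expand (\ref{char}) in powers of $t$. The constant term of $Y$ is $y$. Every other coefficient of $Y$ or $W$ solves a linear differential equation, whose coefficients are polynomials in $y$ and in the coefficients already found. Such equations have global solutions on the simply connected surface $\cR$. This proves the first sentence. Both sides of (\ref{borel}) are equal to
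\[
 \sum_{k,m\ge0}p^k\,(D^mF)_{k+m}(v)\,\frac{\sigma^{k+m}}{(k+m)!}.
\]
\end{proof}

\begin{ale}{\bf Distortion and punctures.}
Let $\Gamma:[0,\ell]\to\cR$ be a path from the base point, and write $\sigma(s)$ and $y(s)$ for the values of $\sigma$ and $y$ at $\Gamma(s)$. Its {\em distortion} is
\[
 J(\Gamma)=\max_{0\le s'\le s\le\ell}|\sigma(s)-\sigma(s')|\;|y(s')| .
\]
It is unchanged by the symmetry $y(\sigma)\mapsto c\,y(c\sigma)$ of the one-loop equation. For $J>0$, let $\cR_J$ be the set of endpoints of paths with $J(\Gamma)<J$. A path can be shortened, or prolonged by a short segment, without losing this inequality. Hence $\cR_J$ is connected and open. Taking $s'=0$, we see that $|\sigma|<J/|v|$ on $\cR_J$.

A {\em puncture} of $\cR_J$ with centre $\omega\in\C$ is a lift to $\cR_J$ of the universal covering of a punctured disc $0<|\sigma-\omega|<\varepsilon$. A holomorphic function on $\cR_J$ is {\em regular} at the puncture if its pull-back comes from a holomorphic function on the full disc. Otherwise it is {\em singular} there. By the identity theorem, regularity does not depend on $\varepsilon$. The regular functions form a linear subspace which is stable under $d/d\sigma$. By the maximum principle, this subspace is closed for locally uniform convergence.
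\end{ale}

\begin{ela}{\bf Theorem.}\label{continuation}
Suppose that $\beta$, $\gamma$ and $F$ are Gevrey with constants $C$ and $A$. Let $J>0$ and $p_J=1/(8eAJ)$.

(a) The right hand side of (\ref{borel}) converges locally uniformly on $\cR_J\times\{|p|<p_J\}$. Hence, for $0<|p|<p_J$, the series $\cB_v(M_pF)(p\sigma)$ converges near $0$ and continues holomorphically to $\cR_J$.

(b) If some $f_k$ is singular at a puncture of $\cR_J$, then so is $\cB_v(M_pF)(p\sigma)$, for all $p$ in this disc outside a countable set.
\end{ela}

\begin{proof}
(a) We bound $f_k$ by the classical device of truncating near the smallest term. Let $\beta^{[k]}$, $\gamma^{[k]}$, $F^{[k]}$ be the truncations at degree $k+2$, and put $r_k=1/(2A(k+2))$. For $|g|\le r_k$ and $n<k+2$, the quantity $A^nn!\,|g|^n$ is at least halved when $n$ increases by one. Therefore, for $|g|\le r_k$,
\begin{equation}\label{trunc}
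 |\beta^{[k]}(g)-\beta_2(g)|\le12CA^3|g|^3,\qquad
 |\gamma^{[k]}(g)|\le2CA|g|,\qquad |F^{[k]}(g)|\le2C .
\end{equation}
The constants here do not depend on $k$.

Let $\Gamma:[0,\ell]\to\cR$ be a path with $J(\Gamma)<J$, parametrized by the arc length of its projection. Put
\[
 m(s)=\max_{s'\le s}|y(s')|\ \ge\ |v|,\qquad m=m(\ell).
\]
Fix $s\in[0,\ell]$ and a complex number $t$ with $|t|\le r_k/(2m(s))$. We solve the truncated equations (\ref{char}) along $\Gamma$ on the interval $[0,s]$. They are polynomial in $Y$, $W$ and $t$. As long as $|Y-y|\le|v|$, we have $|Y|\le2m(s)$ and $|tY|\le r_k$. Then (\ref{trunc}) gives
\[
 \big|t^{-2}\beta^{[k]}(tY)-\beta_2(y)\big|\le K|Y-y|+96CA^3m^3|t|,
\]
where $K$ is a Lipschitz constant of $\beta_2$ on $|g|\le2m$. By Gronwall's lemma,
\[
 |Y-y|\le96CA^3m^3\,\ell\,e^{K\ell}\,\frac{r_k}{2|v|}.
\]
This is less than $|v|$ for $k\ge k_0$, where $k_0\ge1$ depends on $\Gamma$ only through upper bounds for $\ell$ and $m$.

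For such $k$, the solution thus exists on all of $[0,s]$ and is holomorphic in $t$. By (\ref{trunc}) it satisfies $|W\,F^{[k]}(tY)|\le K_1:=2Ce^{4CAm\ell}$. By Lemma~\ref{formula}, the coefficient of $t^k$ in this function, at the point $\Gamma(s)$, is $f_k(\Gamma(s))$. Cauchy's inequality gives
\begin{equation}\label{fk}
 |f_k(\Gamma(s))|\le K_1\,\big(4A(k+2)\,m(s)\big)^k,\qquad k\ge k_0 .
\end{equation}
Notice that the instability of the flow has entered only through $k_0$.

Choose $s'\le s$ with $m(s)=|y(s')|$. Then
\[
 |\sigma(\ell)-\sigma(s)|\,m(s)\le\big(|\sigma(\ell)-\sigma(s')|+|\sigma(s)-\sigma(s')|\big)\,|y(s')|\le2J .
\]
We insert this and (\ref{fk}) in the formula
\[
 I^kf_k(\Gamma(\ell))=\int_\Gamma\frac{(\sigma(\ell)-\sigma)^{k-1}}{(k-1)!}\,f_k\,d\sigma .
\]
Since $(k+2)^k/k!\le e^{k+2}$, we obtain
\[
 |I^kf_k(\Gamma(\ell))|\le K_1\,\ell\,m\,\frac{(4A(k+2))^k(2J)^{k-1}}{(k-1)!}
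 \le\frac{e^2K_1\ell\,m}{2J}\;k\,(8eAJ)^k .
\]
Prolonging $\Gamma$ by short segments, we get such a bound uniformly in a neighbourhood of its endpoint. This proves the convergence. By Lemma~\ref{formula}, the Taylor series of the sum at the base point is $\cB_v(M_pF)(p\sigma)$.

(b) If $f_k$ is singular at the puncture, so is $I^kf_k$. By the Hahn--Banach theorem, there is a continuous linear form $\Lambda$ on the holomorphic functions on $\cR_J$ which vanishes on the regular ones and not on $I^kf_k$. Applying it to (\ref{borel}) gives $\sum_np^n\Lambda(I^nf_n)$. This is a holomorphic function on $|p|<p_J$ which is not identically zero, so it has at most countably many zeros.
\end{proof}

\begin{ela}{\bf Lemma.}\label{endless}
Let $\varphi$ be holomorphic on $\cR_J$, and singular at infinitely many punctures with distinct centres. Suppose that these centres are limits of paths in $\cR_J$, from the base point into the punctures, whose lengths are bounded. Then the germ of $\varphi$ is not endlessly continuable.
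\end{ela}

\begin{proof}
Let $\ell$ exceed the bound on the lengths, and let $\Omega$ be finite. Choose a centre outside $\Omega$. After a small deformation, the corresponding path avoids $\Omega$ except at its origin, and is still shorter than $\ell$. If $\varphi$ continued along it up to and including the centre, it would be regular at the puncture.
\end{proof}

With a single coupling, $y=1/(1-b\sigma)$ for $v=1$; suppose that $b>0$. Every bounded part of the plane slit along $[1/b,\infty)$ lies in some $\cR_J$: one moves along the circle through $0$ centred at $1/b$, and then radially. So the weight $e^{-pL}$ by itself produces only the familiar renormalon at $\zeta=p/b$ in that region. The singularities found below come from the dynamics of the couplings.


\section{Landau poles of scalar QED}

\begin{ale}{\bf Massless scalar QED.}
The theory has $N\ge1$ complex scalar fields and the Euclidean Lagrangian
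\[
 \tfrac14F_{\mu\nu}^2+|(\partial_\mu-i\mathsf{e}A_\mu)\phi|^2+8\pi^2\lambda\,(|\phi|^2)^2,
 \qquad\alpha=\mathsf{e}^2/8\pi^2 .
\]
Its Green functions at non-exceptional momenta are defined to all orders by dimensional renormalization. They satisfy the Ward identities and the renormalization group equation \cite{BM}. In the minimal subtraction scheme one has, cf.\ \cite[Eqs.~(6)--(9)]{Ihrig}, where the flow is written in the opposite direction,
\begin{align}
 \beta^\alpha&=\tfrac N3\,\alpha^2+2N\alpha^3+\big(\tfrac{29}{8}N-\tfrac{49}{72}N^2\big)\alpha^4
 +(N^2+N)\big(\tfrac12\alpha^3\lambda-\tfrac18\alpha^2\lambda^2\big)+O(5),\label{betaa}\\
 \beta^\lambda&=(N+4)\lambda^2-6\alpha\lambda+6\alpha^2+O(3).\label{betal}
\end{align}
\end{ale}

\begin{ale}{\bf The one-loop flow.}\label{flow}
Take $v=(1,x)$ with $x$ real. Put $b=N/3$, and introduce a variable $z$ by
\begin{equation}\label{z}
 \sigma=(1-e^{-z})/b .
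\end{equation}
Then $y=e^z\,(1,\varrho(z))$, where
\[
 b\,\frac{d\varrho}{dz}=(N+4)\varrho^2-(6+b)\varrho+6,\qquad\varrho(0)=x .
\]
The discriminant of the right hand side is $\Delta/9$, with $\Delta=N^2-180N-540$.

If $N\le182$, then $\Delta<0$, and we get the solution of Coleman and Weinberg,
\[
 \varrho(z)=\frac{N+18+\sqrt{-\Delta}\,\tan(\kappa z+\theta)}{6(N+4)},\qquad\kappa=\frac{\sqrt{-\Delta}}{2N}.
\]
Here $\theta\in(-\pi/2,\pi/2)$ is fixed by $\varrho(0)=x$. The poles are the points
\[
 z_j=\big((j+\tfrac12)\pi-\theta\big)/\kappa,\qquad j\in\Z,
\]
which are positive for $j\ge0$.

If $N\ge183$, then $\Delta>0$ and there are two real roots $\varrho_-<\varrho_+$. For $x\ne\varrho_\pm$,
\[
 \frac{\varrho(z)-\varrho_+}{\varrho(z)-\varrho_-}=\frac{x-\varrho_+}{x-\varrho_-}\;e^{\nu z},\qquad\nu=\frac{\sqrt\Delta}{N},
\]
and the poles form a vertical progression $z_j=z_0+2\pi ij/\nu$.

We call $N$ {\em exceptional} if $\Delta$ is the square of an integer. Since $\Delta=(N-90)^2-8640$, this happens exactly when $N=90+n+2160/n$ for a positive divisor $n$ of $2160$. There are twenty such values, from $183$ to $2251$. For every other $N\ge183$, the number $\nu$ is irrational.

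From now on $N$ is not exceptional, and $x\ne\varrho_\pm$ if $N\ge183$. We write $\sigma_j$ for the image of $z_j$ under (\ref{z}). These points are pairwise distinct. In both cases $\varrho$ is periodic, has simple poles, and is bounded away from them. Hence, if $P$ is the set of poles,
\begin{equation}\label{bound}
 |y|\le\frac{K\,e^{\re z}}{\min(1,\dist(z,P))}.
\end{equation}
\end{ale}

The following lemma uses nothing else about $y$. Fix $\delta\in(0,1]$ such that the closed discs of radius $\delta$ around the poles are disjoint and do not contain $0$, and fix $c\ge2$. A path from $0$ in the $z$-plane, avoiding $P$, is called {\em admissible} if
\begin{itemize}
\item $\re z(s')\le\re z(s)+c$ whenever $s'\le s$;
\item once it has entered one of the open discs, its distance to the centre of that disc never increases.
\end{itemize}

\begin{ela}{\bf Lemma.}\label{admissible}
The admissible paths along which (\ref{bound}) holds have uniformly bounded distortion.
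\end{ela}

\begin{proof}
For $s'\le s$, formulas (\ref{z}) and (\ref{bound}) give
\[
 |\sigma(s)-\sigma(s')|\,|y(s')|\le\frac Kb\;\frac{|e^{z(s')-z(s)}-1|}{\min(1,\dist(z(s'),P))}.
\]
If $z(s')$ is outside the open discs, this is at most $K(e^c+1)/(b\delta)$. Otherwise let $r<\delta$ be the distance from $z(s')$ to the centre of its disc. Then $|z(s')-z(s)|\le2r\le2$, and the expression is at most $2e^2K/b$.
\end{proof}

An admissible path may end with a spiral which turns any number of times around a pole. So an admissible path which reaches the boundary of a disc, and can be prolonged by all such spirals, determines a puncture.

\begin{ela}{\bf Proposition.}\label{geometry}
There are a number $J$, and punctures of $\cR_J$ with centres $\sigma_j$ for $j\ge0$, with the following property. If $\varphi$ is holomorphic on $\cR_J$ and singular at all these punctures, then its germ is not endlessly continuable.

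If $N\le182$, the germ also fails the weaker condition with bounded total curvature. In this case $\cR_J$ contains a lift of the half-disc
\[
 H=\{\,|\sigma-1/b|\le1/b,\ \ \im\sigma\ge0\,\}
\]
with $1/b$ and the points $\sigma_j$, $j\geq0$, removed, and the punctures are reached from this half-disc.
\end{ela}

\begin{proof}
Suppose that $N\le182$, so that the poles are real. The quadrant $\re z\ge0$, $\im z\ge0$, with the poles removed, is simply connected, and therefore lifts to $\cR$. A point $z$ of the quadrant outside the open discs is reached by the broken line
\[
 0\ \to\ 2i\ \to\ \re z+2i\ \to\ z .
\]
A point of the disc around $z_j$, on any sheet, is reached by going in this way to $z_j+i\delta$ and then spiralling inwards. All these paths are admissible with $c=2$. By Lemma~\ref{admissible}, some $\cR_J$ contains the lifted quadrant and a puncture at each $\sigma_j$ with $j\ge0$. The part $0\le\im z\le\pi$ of the quadrant is mapped by (\ref{z}) onto $H$ with the stated points removed.

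Given a finite set $\Omega$, choose $\sigma_j\notin\Omega$. The circular arcs from $0$ to $\sigma_j$ in the upper half-plane which are at most a half-circle lie in $H$. Their length is at most $\pi/2b$ and their total curvature at most $\pi$. All but finitely many of them avoid $\Omega$ after leaving $0$. The function $\varphi$ continues along none of them up to the endpoint.

Suppose now that $N\ge183$. The poles lie on the line $\re z=\rho$, where $\rho=\re z_0$. Put $\rho_1=|\rho|+2$, and fix a path $\Gamma_0$ from $0$ to $\rho_1$ outside the open discs. It determines a lift to $\cR$ of the half-plane $\re z\ge\rho$ with the poles removed.

A point of this half-plane outside the open discs is reached by $\Gamma_0$, followed by a vertical and then a horizontal segment. A point of the disc around $z_j$, on any sheet, is reached by going in this way to $z_j+\delta$ and then spiralling inwards. These paths are all admissible for one value of $c$. So some $\cR_J$ contains the lifted half-plane and a puncture at each $\sigma_j$.

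To apply Lemma~\ref{endless} we use other paths in the same half-plane, namely $\Gamma_0$ followed by
\[
 \rho_1\ \to\ T\ \to\ T+i\im z_j\ \to\ z_j,\qquad T>\rho_1 .
\]
In the variable $\sigma$, this broken line has length at most $(2e^{-\rho}+e^{-T}|\im z_j|)/b$. These lengths are bounded if $T$ is chosen large enough for each $j$.
\end{proof}


\section{Moments of the photon propagator}

\begin{ale}{\bf The invariant charge.}
The transverse part of the photon propagator is $1/(q^2(1+\Pi))$, where $\Pi$ is the vacuum polarization. By the Ward identity, the {\em invariant charge} $\cA(q)=\alpha/(1+\Pi)$ has no anomalous dimension. In this section we therefore take $\gamma=0$ and $F=\cA(\mu)$, so that
\[
 \cA(q)=e^{LX}F,\qquad U_p=M_pF .
\]
We allow the couplings $(\alpha,\lambda)$ to be those of any scheme.
\end{ale}

The one-loop running charge is regular at the points $\sigma_j$. The photon feels them only at three loops.

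\begin{ela}{\bf Lemma.}\label{photon}
In any scheme, the function $f_3$ is singular at each puncture of Proposition~\ref{geometry}, and the Jacobian $\partial(F,XF)/\partial(\alpha,\lambda)$ is not zero.
\end{ela}

\begin{proof}
We first work in minimal subtraction, where $\Pi$ has no term of order $\alpha\lambda$. Indeed, a graph of this order either contains a massless tadpole, or is a product of two one-loop integrals proportional to
\[
 \int\frac{(2k+q)_\mu}{k^2\,(k+q)^2}\,dk .
\]
The tadpole vanishes in dimensional regularization, and this integral vanishes by the symmetry $k\mapsto-k-q$. Hence $F=\alpha+\cdots$ depends only on $\alpha$ up to degree $3$.

Take as coordinates $a=F$ and the minimally subtracted $\lambda$. Then (\ref{betaa}) gives
\begin{equation}\label{Xa}
 Xa=ba^2+b'a^3+b''a^4+a^2(c_1a\lambda+c_2\lambda^2)+O(5),
\end{equation}
with $c_2=-(N^2+N)/8\ne0$ and some constants $b'$, $b''$, $c_1$. In these coordinates the Jacobian is $\partial(Xa)/\partial\lambda\ne0$. A change of scheme multiplies it by a unit.

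Now start from $g=t(1,x)$ in any scheme. At $L=\sigma/t$, the running values of $a$ and $\lambda$ are $tf_1+t^2f_2+t^3f_3+\cdots$ and $tw+\cdots$, where $(f_1,w)=y$. The scheme affects only the initial values of the higher coefficients. By (\ref{Xa}),
\begin{align*}
 f_2'&=2bf_1f_2+b'f_1^3,\\
 f_3'&=2bf_1f_3+bf_2^2+3b'f_1^2f_2+b''f_1^4+f_1^2\,(c_1f_1w+c_2w^2).
\end{align*}
Since $f_1=e^z$, the first equation shows that $f_2$ is an entire function of $z$. If $f_3$ were regular at a puncture, the second would show that $c_1f_1w+c_2w^2$ is regular there too. But this function has a double pole.
\end{proof}

\begin{ela}{\bf Theorem.}\label{main}
Consider massless scalar QED with a non-exceptional number $N$ of charged fields, for instance with $1\le N\le182$, in any scheme. For almost every $x\in\R$ there is $p_0>0$ such that, for almost every $p\in(0,p_0)$, the loop expansion $U_p(t,xt)$ of the moment of the photon propagator is not resurgent.

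More precisely, one of the following two cases occurs.

(i) The series $\beta$ and $F$ are not both Gevrey. Then, for almost every $(x,p)\in\R\times(0,\infty)$, the Borel transform of $U_p(t,xt)$ has radius of convergence zero.

(ii) The series $\beta$ and $F$ are Gevrey. Then for every real $x$, different from $\varrho_\pm$ if $N\ge183$, there is $p_0>0$ such that $U_p(t,xt)$ is not resurgent for any $p\in(0,p_0)$ outside a countable set. If $N\le182$, it is not even weakly resurgent for these $p$. Its Borel transform continues holomorphically to the half-disc $|\zeta-3p/N|\le3p/N$, $\im\zeta\ge0$, except at the centre and at the points
\[
 \zeta_j=\frac{3p}{N}\,\Big(1-\exp\frac{\theta-(j+\frac12)\pi}{\kappa}\Big),\qquad j=0,1,2,\ldots,
\]
and it is singular at every $\zeta_j$.
\end{ela}

\begin{proof}
For (i), suppose that $U_p(t,xt)$ is Gevrey on a set of positive measure. Its coefficient of $t^n$ is
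\[
 \sum_{m\le n}p^{-m}(X^mF)_n(1,x),
\]
a polynomial of degree at most $n$ in $x$ and in $1/p$. By Lemma~\ref{remez}(a), the series $F$, $XF$ and $X^2F$ are Gevrey. Consider
\[
 \beta^\alpha\,\partial_\alpha F+\beta^\lambda\,\partial_\lambda F=XF,\qquad
 \beta^\alpha\,\partial_\alpha(XF)+\beta^\lambda\,\partial_\lambda(XF)=X^2F
\]
as a linear system for $\beta^\alpha$ and $\beta^\lambda$. Gevrey series are stable under products and derivatives, so the coefficients of the system are Gevrey. Its determinant is not zero, by Lemma~\ref{photon}. Cramer's rule and Lemma~\ref{remez}(b) show that $\beta$ is Gevrey. This proves (i).

For (ii), take $J$ from Proposition~\ref{geometry} and put $p_0=p_J$. By Theorem~\ref{continuation}(a), the function $\varphi(\sigma)=\cB_vU_p(p\sigma)$ is holomorphic on $\cR_J$ for $0<p<p_0$. By Lemma~\ref{photon} and Theorem~\ref{continuation}(b), it is singular at the $j$-th puncture for all $p$ outside a countable set. The union of these sets over $j$ is countable. For every other $p$, Proposition~\ref{geometry} applies to $\varphi$, and gives all the assertions with $\zeta_j=p\sigma_j$.

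The first statement of the theorem follows in case (i) from Fubini's theorem, and in case (ii) directly.
\end{proof}

In view of \cite{dCR,FHRW} one expects case (ii) to hold. We do not prove this, and the failure of resurgence does not depend on it.


\section{Level shift, charged propagator and Standard Model}

In this section we assume that the relevant series $\beta$, $\gamma$ and $F$ are Gevrey. This is the first of the two requirements of resurgence. We show that the second one then fails for three further quantities.

\begin{ela}{\bf Lemma.}\label{kernel}
Let $h_p(s)$, for $0<p<1/4$, be holomorphic and uniformly bounded on $|s|\le1/2$, with $h_p(p)\ne0$. Put
\[
 V_p=\frac{h_p(D)}{p-D}\,F .
\]
Given $J$, for all small $p>0$ the function $\cB_vV_p(p\sigma)$ is holomorphic on $\cR_J$, and it is singular at the same punctures as $\cB_v(M_pF)(p\sigma)$.
\end{ela}

\begin{proof}
We have $V_p=(h_p(p)/p)\,M_pF+k_p(D)F$, where
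\[
 k_p(s)=\frac{h_p(s)-h_p(p)}{p-s}.
\]
By the maximum principle, $k_p$ is uniformly bounded on $|s|\le1/2$. So its $m$-th Taylor coefficient is at most $K2^m$.

By Theorem~\ref{continuation}(a), the sum (\ref{borel}) is holomorphic and bounded on a polydisc $|\sigma|\le\varepsilon$, $|p|\le\varepsilon$, with $\varepsilon\le1$. Its coefficient of $p^{n-m}\sigma^n$ is $(D^mF)_n(v)/n!$. Hence $|(D^mF)_n(v)|\le K'\varepsilon^{-2n}n!$ for all $m\le n$. It follows that $\cB_v(k_p(D)F)$ is holomorphic in the disc $|\zeta|<\varepsilon^2/2$, which does not depend on $p$. Since $|\sigma|<J/|v|$ on $\cR_J$, the points $p\sigma$ stay in a compact part of this disc when $p$ is small.
\end{proof}

\begin{ale}{\bf The level shift.}\label{shift}
Let a Dirac test particle be in the ground state of the potential $-Z/r$, with $0<Z<1$. Its radial density is proportional to $r^pe^{-r/r_0}\,dr$, where
\[
 p=2\sqrt{1-Z^2}.
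\]
We keep this state fixed and take $\mu=1/r_0$. Consider the expectation value of the static potential obtained from the dressed photon propagator of scalar QED. Apart from its lowest term, this is the Uehling shift, with the vacuum polarization taken to all orders. For $|\re s|<1$ we have
\[
 \int e^{i\mathbf q\cdot\mathbf r}\,q^{s-2}\,d^3q=4\pi\,\Gamma(s)\sin(\pi s/2)\,r^{-1-s}.
\]
We expand in powers of $s$, replace $s$ by $X$ and integrate over $r$. Up to a constant factor, the expectation value is
\[
 \Gamma(X)\sin(\pi X/2)\,\Gamma(p-X)\,F .
\]
This is the series $V_p$ with $h_p(s)=\Gamma(s)\sin(\pi s/2)\,\Gamma(1+p-s)$. The exponent $p$ is small when the charge $Z$ is nearly critical.
\end{ale}

\begin{ale}{\bf The charged propagator.}\label{charged}
We use minimal subtraction. In the Landau gauge, the scalar propagator at a distance $r$ is $r^{-2}e^{LD}F$, where now $L=-\log(\mu r)$ and $F=F_0(1+c\alpha+O(2))$ with $F_0\ne0$. The one-loop anomalous dimension $\gamma_1$ is a multiple of $\alpha$. The two-loop term $\gamma_2$ contains $\lambda^2$ with a non-zero coefficient, which comes from the sunset graph.

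In a covariant gauge with parameter $\xi$, the product $\eta=\xi\alpha$ is a renormalization group invariant. By the Landau--Khalatnikov--Fradkin identity \cite{LK,Zumino}, the propagator in this gauge is the previous one multiplied by $(\mu r)^{-\eta}$. We expand in the number of loops at fixed $\eta=2-p$, so that the longitudinal photons are summed exactly. We have
\[
 \int e^{iq\cdot r}\,|r|^{-4+p-s}\,d^4r
 =\pi^2\,2^{p-s}\,\frac{\Gamma((p-s)/2)}{\Gamma(2-(p-s)/2)}\;|q|^{s-p}.
\]
Hence, up to a constant factor, the propagator at the fixed momentum $|q|=\mu$ is the series $V_p$ with
\[
 h_p(s)=2^{p-s}\,\frac{\Gamma(1+(p-s)/2)}{\Gamma(2-(p-s)/2)}.
\]
\end{ale}

\begin{ela}{\bf Corollary.}
The conclusions of Theorem~\ref{main}(ii) hold for the level shift (\ref{shift}) and for the charged propagator (\ref{charged}).
\end{ela}

\begin{proof}
For the level shift this follows from Lemma~\ref{kernel} and the proof of Theorem~\ref{main}.

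For the propagator we must find a singular $f_k$. In (\ref{char}), write $u=e^z+tu_1+\cdots$ for the first component of $Y$, and $W=W_0(1+tW_1+\cdots)$. Then
\[
 f_1=F_0W_0\,(W_1+ce^z),\qquad W_1'=\gamma_1(u_1)+\gamma_2(y).
\]
Here $W_0$ is an exponential of $z$, and $u_1$ is entire in $z$ because $\beta^\alpha_3$ does not involve $\lambda$. Since $\gamma_2(y)$ has a double pole at each $z_j$, the function $f_1$ is singular at each puncture. We conclude as before.
\end{proof}

\begin{ale}{\bf The Standard Model.}
We take the massless theory in the symmetric phase. Its couplings, divided by $16\pi^2$, are the squared $SU(2)$ coupling $a$, the Higgs coupling $\lambda$, and $h=(a_1,a_3,H)$. Here $a_1$ and $a_3$ are the other two squared gauge couplings, and $H$ is the triple of squared Yukawa matrices.

We consider {\em infrared} moments, taken over $q<\mu$ with weight $(q/\mu)^p$. This amounts to replacing $\beta$ by $-\beta$. After this change, and with $b=19/3$, the one-loop equations \cite{MaVa} have the form
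\begin{gather*}
 a'=ba^2,\qquad a_1'=-\tfrac{41}{3}a_1^2,\qquad a_3'=14a_3^2,\qquad H'=\tfrac92\,aH+Q(h,H),\\
 \lambda'=-24\lambda^2+9a\lambda-\tfrac98a^2+\lambda\,l(h)+q(a,h).
\end{gather*}
Here $Q$ is bilinear, $l$ is linear, and $q$ is a quadratic form which vanishes for $h=0$.
\end{ale}

\begin{ela}{\bf Theorem.}
Let $\beta$ be a Gevrey vector field with this one-loop part, let $\gamma=0$, and let $F=\lambda+O(2)$ be Gevrey. Let $v$ have $a=1$, any real $\lambda$, real $a_1,a_3$ and Hermitian $H$, with $|h|$ small enough. Then, for all small $p>0$ outside a countable set, the series $(M_pF)(tv)$ is not resurgent. Its Borel transform has infinitely many real singular points tending to $3p/19$.
\end{ela}

\begin{proof}
Use the variable $z$ of (\ref{z}), so that $a=e^z$, on the half-strip $S$ given by $\re z\ge-1$ and $|\im z|\le4$. There $\sigma$ is bounded, so $a_1$ and $a_3$ stay small. The matrices $\widetilde H=e^{-27z/38}H$ satisfy
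\[
 |d\widetilde H/dz|\le K\,e^{-11\re z/38}\,(|a_1|+|a_3|+|\widetilde H|)\,|\widetilde H| .
\]
The exponential factor is integrable. By Gronwall's lemma, $\widetilde H$ is holomorphic and bounded on $S$ if its initial value is small. Thus $|h/a|\le K'e^{-11\re z/38}$ on $S$.

The substitution $\lambda/a=(b/24)\,\psi'/\psi$, with derivatives taken in $z$, turns the equation for $\lambda$ into
\[
 b^2\psi''-b\,(\tfrac83+\varepsilon_1)\,\psi'+(27+\varepsilon_2)\,\psi=0 .
\]
The functions $\varepsilon_1,\varepsilon_2$ are holomorphic on $S$, real on the real axis, and exponentially small as $\re z\to\infty$. The limiting equation has the characteristic roots $(4\pm i\sqrt{227})/19$. We may take $\psi$ real on the real axis. Variation of constants then gives
\[
 \psi(z)=c_0\,e^{4z/19}\,\Big(\cos\big(\tfrac{\sqrt{227}}{19}\,z+\theta\big)+o(1)\Big),\qquad c_0\ne0,\quad\theta\in\R,
\]
uniformly on $S$, together with the differentiated formula.

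By Rouch\'e's theorem and reflection symmetry, the zeros of $\psi$ with large real part form a real sequence $z_j$, asymptotically equally spaced. There are finitely many other zeros in $S$, and all zeros are simple. So $y$ satisfies (\ref{bound}) on $S$.

Take $\delta$ small and $T$ large, and fix a path in $S$ from $0$ to $T+2i$ outside the open discs. For $z_j>T$, prolong it by $T+2i\to z_j+2i\to z_j+i\delta$, and then by inward spirals. These paths are admissible for one value of $c$. By Lemma~\ref{admissible} they define punctures of some $\cR_J$, whose centres $\sigma_j$ are real and tend to $1/b$. Ending radially, they reach these centres with bounded length in the variable $\sigma$.

The function $f_1$ is the component $\lambda$ of $y$, which has a pole at each centre. Theorem~\ref{continuation} and Lemma~\ref{endless} complete the proof.
\end{proof}


\section{Conclusions}

Resurgent series are stable under the nonlinear operations \cite{KS}, which makes them a natural analytic setting for the groups of formal series of \cite{CK,BF}. With two coupling constants this class is too small. It does not contain the low moments of the photon propagator in the simplest gauge theory which has two couplings. For such moments the Borel plane reproduces the complex renormalization group time, and the renormalons are as complicated as the singularities of a quadratic differential equation.

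The same integrals occur inside Feynman graphs, with integer exponents $p$. We therefore expect that the photon propagator of scalar QED at a fixed momentum is not resurgent either. Our proof does not reach this case, because it needs $p$ to be small compared with the radius of convergence of the Borel transforms of $\beta$ and $F$.

Finally, there are quadratic differential equations, such as Halphen's, whose solutions have a natural boundary. Can this happen for the one-loop flow of a unitary four-dimensional theory, and does the Borel transform then inherit the boundary?


\end{document}
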